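\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainprob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\qq}{\mathfrak q}
\newcommand{\pP}{{}^pP}

\begin{document}

\title{Partial Poincar\'e duality for $G/P$ Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for a Schubert variety $X$ of dimension $n$ in a flag variety $G/P$ of any finite type, the first degree in which integral Poincar\'e duality fails. In simply-laced types, duality holds up to degree $2m$ exactly when $b_{2i}=b_{2n-2i}$ for $i\le m$, and the cokernel in the next degree is then free. The cases $m=0,1$ are the factoriality theorem of Li, Rietsch and Yang. In the other types there is one further obstruction, a form of Deodhar's inequality modulo $2$ and $3$ which is read off from the Bruhat graph. We also prove that the torsion of the first nonzero cokernel is killed by $2$ in types $B$, $C$, $F_4$ and by $6$ in type $G_2$. These bounds are optimal.
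\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a simple complex algebraic group $G$, a Borel subgroup $B$ and a parabolic subgroup $P\supseteq B$. Let $X=\XX_{w,P}=\overline{BwP/P}$ be a Schubert variety, of dimension $n$ and with Betti numbers $b_j$. We study the duality maps
\begin{equation}\label{e:cap}
\cap[X]\colon H^{2i}(X,\ZZ)\longrightarrow H_{2n-2i}(X,\ZZ)
\end{equation}
and their cokernels $\Dc^i=\Dc^i(X)$. We have $\Dc^0=0$, and $\Dc^1$ is the group of Weil divisors modulo Cartier divisors.

Li, Rietsch and Yang \cite{LRY} proved that in simply-laced types $X$ is factorial if and only if $b_2=b_{2n-2}$, and that every $\QQ$-Cartier Weil divisor on $X$ is Cartier. They compare this with the theorem of Carrell, Kuttler and Peterson \cite{Car,CK}, by which such an $X$ is smooth if and only if all its Betti numbers are symmetric. These two results concern the extreme cases of the following question.

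\begin{mainprob}
Up to which degree is \eqref{e:cap} an isomorphism, and what torsion can occur in the first nonzero cokernel?
\end{mainprob}

\noindent We answer it in all types.

\subsection{}
In simply-laced types the Betti numbers give the whole answer.

\begin{mainthm}\label{mt:sl}
Let $X$ be a Schubert variety of simply-laced type and let $m\ge0$. The map \eqref{e:cap} is bijective for all $i\le m$ if and only if $b_{2i}=b_{2n-2i}$ for all $i\le m$. When this holds, the map for $i=m+1$ is injective and $\Dc^{m+1}$ is torsion-free.
\end{mainthm}

\begin{remark}
The theorem of \cite{LRY} consists of the first assertion for $m=1$ and the second for $m=0$. The case $m=n$ also follows from \cite{Car,CK}. Neither assertion can be strengthened in the obvious way. The group $\Dc^{m+2}$ may have torsion, and a single equality $b_{2i}=b_{2n-2i}$ with $i<n/2$ does not force $\Dc^i=0$. See Example~\ref{ex:sharp}.
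\end{remark}

\subsection{}
For general $G$ and a prime $p$ we set
\[
h=\min\{i\mid b_{2i}\ne b_{2n-2i}\},\qquad k_p=\min\{i\mid \Dc^i\otimes\ZZ_p\ne0\},
\]
where $\min\emptyset=\infty$. These numbers do not change when $X$ is replaced by its preimage in $G/B$, so we may take $P=B$.

Let $Q$ be the root lattice. For a line $L$ in the $\FF_p$-vector space $Q/pQ$, let $R_L$ be the set of roots whose image lies in $L$. For $x\le w$ let $r_L(x)$ be the greatest length $r$ of a chain
\[
x<s_{\beta_1}x<s_{\beta_2}s_{\beta_1}x<\dots<s_{\beta_r}\cdots s_{\beta_1}x\le w,\qquad \beta_1,\dots,\beta_r\in R_L.
\]
We call $\mu_p(x)=\sum_L r_L(x)$ the \emph{$p$-valency} of $x$. If $G$ is simply-laced or $p\ge5$, it is the number of positive roots $\beta$ with $x<s_\beta x\le w$, and so it is at least $\ell(w)-\ell(x)$ by Deodhar's inequality. In general it can be smaller.

\begin{mainthm}\label{mt:gen}
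For $X=\XX_{w,B}$ of any type and any prime $p$,
\[
k_p=\min\Big(\{h\}\cup\{\mu_p(x)\mid x\le w,\ \mu_p(x)<\ell(w)-\ell(x)\}\Big).
\]
Hence \eqref{e:cap} is bijective for all $i\le m$ if and only if
\begin{enumerate}
\item $b_{2i}=b_{2n-2i}$ for all $i\le m$, and
\item $\mu_p(x)\ge\min\big(m+1,\ell(w)-\ell(x)\big)$ for all $x\le w$ and $p=2,3$.
\end{enumerate}
Moreover, $k_p$ is the least positive exponent of $q$ occurring in the $p$-Kazhdan--Lusztig polynomials $\pP_{x,w}(q)$, $x\le w$.
\end{mainthm}

\begin{remark}
The last statement is a modular version of the theorem of Bj\"orner and Ekedahl \cite[Theorem D]{BE} that $h$ is the least positive exponent in $P_{e,w}$. Gaetz and Gao \cite{GG} bounded this number in simply-laced types. The condition $k_p=\infty$ means that $X$ is $p$-smooth. Fiebig and Williamson \cite{FW} showed that $p$-smoothness agrees with rational smoothness when distinct edge labels at each vertex remain independent modulo $p$. Juteau and Williamson \cite{JW} characterised it in general by the numerators of equivariant multiplicities. Our use of these multiplicities follows \cite{Kum,Bri1,JW}, and the definition of $\mu_p$ is modelled on Borel's dimension formula in Smith theory \cite{Bor}.
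\end{remark}

\subsection{}
Our last result describes the first failure of duality.

\begin{mainthm}\label{mt:tors}
Let $X$ be any Schubert variety in $G/P$, and suppose that $k$ is minimal with $\Dc^k\ne0$. Then
\[
\Dc^k\cong\ZZ^{\,b_{2n-2k}-b_{2k}}\oplus A,
\]
where $A=0$ in simply-laced types, $2A=0$ in types $B$, $C$, $F_4$, and $6A=0$ in type $G_2$. In type $C$ we have $A=0$ unless $k=1$.
\end{mainthm}

In particular, outside type $G_2$, twice any $\QQ$-Cartier Weil divisor is Cartier. Every $k\ge 1$ occurs with $A\neq0$ in type $B$, and both primes occur in type $G_2$.

\begin{remark}
The case $k=1$ overlaps with recent work of Dou \cite{Dou}. That paper shows in all types that torsion in local class groups is detected at the generic points of the singular locus, using a computer certificate in type $F_4$. The Veronese cones of Section~\ref{s:tors} appear there too. Our proofs are independent of \cite{Dou} and use no computer calculation. We do not give a formula for the number of cyclic factors of $A$.
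\end{remark}

\subsection{}
Section~\ref{s:not} fixes notation. In Section~\ref{s:val} we identify $\mu_p(x)$ with the degree of a common denominator of equivariant multiplicities. Section~\ref{s:dual} proves Theorem~\ref{mt:sl} and the formula for $k_p$, and Section~\ref{s:par} completes the proof of Theorem~\ref{mt:gen}. Theorem~\ref{mt:tors} is proved in Section~\ref{s:tors}. Examples are collected in Section~\ref{s:ex}.

\section{Notation}\label{s:not}

\subsection{Reduction to $G/B$}
Let $X'$ be the preimage of $X$ in $G/B$. It is a bundle over $X$ with fibre $P/B$, and $H^*(G/B,\ZZ)\to H^*(P/B,\ZZ)$ is onto. The Leray--Hirsch theorem, in cohomology and in homology, gives $\Dc^*(X')\cong H^{2*}(P/B,\ZZ)\otimes\Dc^*(X)$. The two Poincar\'e polynomials differ by a palindromic factor. So $h$, $k_p$ and the first nonzero cokernel are the same for $X$ and $X'$.

From now on $P=B$. We write $X_z=\XX_{z,B}$, $X=X_w$ and $d(x)=\ell(w)-\ell(x)$. We take $G$ adjoint, so that the maximal torus $T\subset B$ has character lattice $Q$. Every root is primitive in $Q$.

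\subsection{Slices}
For the following facts see \cite{Bri2,Kum}. Let $x\le w$, and let $R_x$ be the set of positive roots $\beta$ with $x^{-1}\beta>0$, or equivalently $x<s_\beta x$. The opposite cell $V_x=B_-xB/B$ is an affine space with coordinates $t_\beta$ of weight $\beta\in R_x$. The slice $N_x=X\cap V_x$ is a normal variety of dimension $d(x)$. There is a $T$-stable unipotent subgroup $U_x\subset B$, isomorphic to $BxB/B$, such that $U_x\times N_x\to X$ is an open embedding.

The $T$-stable curves in $N_x$ are the coordinate axes indexed by
\[
E_x=\{\beta\in R_x\mid s_\beta x\le w\}.
\]
The map $(t_\beta)_{\beta\in E_x}\colon N_x\to\CC^{E_x}$ is finite, since its zero fibre contains no such curve. This gives Deodhar's inequality $|E_x|\ge d(x)$.

\subsection{Equivariant multiplicities}
Fix a prime $p$. Equivariant groups have coefficients in $\ZZ_p$, and we halve all degrees. Thus $S=H_T^*(\mathrm{pt})=\operatorname{Sym}(Q)\otimes\ZZ_p$ has $Q$ in degree $1$. A bar denotes reduction modulo $p$.

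The equivariant homology $H^T$ of $X$, graded by codimension, is $S$-free on the classes $[X_z]$. The equivariant cohomology $H_T$ is its $S$-dual. A class $D\in H^T$ has equivariant multiplicities $e_x(D)$, which are fractions whose denominators are products of roots \cite[\S4]{Bri1}. They can therefore be reduced modulo $p$. We choose signs so that the $t_\beta$-axis has multiplicity $1/\beta$. If $\phi(x)$ denotes the restriction of $\phi\in H_T$ to $x$, then
\begin{equation}\label{e:loc}
\int_D\phi=\sum_x\phi(x)e_x(D)\in S,\qquad e_x(\phi\cap D)=\phi(x)e_x(D).
\end{equation}
In particular $\bar\phi=0$ as soon as all $\bar\phi(x)$ vanish. Each fixed point is attractive, so $e_x(X)\ne0$ for $x\le w$. Hence $\cap[X]\colon H_T\to H^T$ is injective. Let $\Dc_T$ be its cokernel.

\begin{lemma}\label{l:low}
Let $k=k_p$. Then $\Dc^i_T=0$ for $i<k$, and \eqref{e:cap} is injective for $i\le k$. In particular $k\le h$. If $k<\infty$, then $\Dc^k_T=\Dc^k\otimes\ZZ_p$, and this module has rank $b_{2n-2k}-b_{2k}$.
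\end{lemma}
\begin{proof}
Apply $\otimes_S\ZZ_p$ to the free resolution $0\to H_T\to H^T\to\Dc_T\to0$. The ordinary duality map over $\ZZ_p$ then has cokernel $\Dc_T\otimes_S\ZZ_p$ and kernel $\operatorname{Tor}_1^S(\Dc_T,\ZZ_p)$. The former agrees with $\Dc_T$ up to and including the lowest degree of $\Dc_T$. The latter vanishes in that range.
\end{proof}

The same proof applies in $G/P$.

\begin{defn}
Let $\delta_x=1/e_x(X_x)$, a product of $\ell(x)$ roots. We put
\[
\epsilon_x(D)=\delta_xe_x(D),\qquad J_x=\epsilon_x(H^T).
\]
\end{defn}

We have $\epsilon_x(X_z)=e_x(N_x\cap X_z)$, and $e_x(Y)=\epsilon_x(\overline{U_xY})$ for each closed $T$-stable subvariety $Y\subseteq N_x$. So $J_x$ is the $S$-span of all these $e_x(Y)$. Taking $Y=\{x\}$ shows that $1\in J_x$. Pushing forward to $\CC^{E_x}$ shows that $(\prod_{\beta\in E_x}\beta)J_x\subseteq S$. By Lemma~\ref{l:low},
\begin{equation}\label{e:J}
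J_x=S\,\epsilon_x(X)\quad\text{in degrees }<k_p-d(x).
\end{equation}

\section{The $p$-valency}\label{s:val}

Each nonempty $R_L$ is a closed root subsystem. Inspection of the root lattices shows that it has type $A_1$, with the following exceptions.
\begin{itemize}
\item For $p=2$ in types $B_l$, $C_l$, $F_4$, an $R_L$ containing a long root consists of long roots. Its type is $A_1^2$, $A_1^l$, $A_1^4$ respectively.
\item In type $G_2$, each $R_L$ has type $A_1^2$ for $p=2$. For $p=3$ the long roots form an $R_L$ of type $A_2$.
\end{itemize}
In these cases, two independent roots of $R_L$ span a lattice of index exactly $p$ in its saturation in $Q$.

Let $V_L\subseteq V_x$ be the coordinate subspace indexed by $R_L\cap R_x$, and let $G_L\supseteq T$ be the connected subgroup with root system $R_L$. The orbit $G_LxB/B$ is the flag variety of $G_L$, and $V_L$ is its opposite cell through $x$. This orbit meets $X$ in a union of Schubert varieties of $G_L$, all of which are smooth by the list above. The chains defining $r_L(x)$ are the increasing paths from $x$ in the Bruhat graph of this union. It follows that
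\[
r_L(x)=\dim(N_x\cap V_L).
\]
Moreover, each irreducible component of $N_x\cap V_L$ is smooth, with multiplicity $1/\prod_{\beta\in I}\beta$ for a subset $I\subseteq E_x\cap R_L$. We call $I$ its \emph{weight set}. When $R_L$ is not of type $A_2$, the components are coordinate subspaces.

\begin{prop}\label{p:den}
The least common denominator of the reductions modulo $p$ of the elements of $J_x$ is, up to a scalar,
\[
f_x=\prod_L\beta_L^{\,r_L(x)}\in\bar S,
\]
where $\beta_L$ spans $L$. In particular it has degree $\mu_p(x)$.
\end{prop}
\begin{proof}
Only the $\beta_L$ can occur in the denominator. A component of $N_x\cap V_L$ of maximal dimension gives a pole of order $r_L(x)$ along $\beta_L$.

Conversely, let $Y\subseteq N_x$ be a $T$-stable subvariety. Intersecting its class with $V_L$ inside $V_x$ expresses $(\prod_{\beta\in R_x\setminus R_L}\beta)\,e_x(Y)$ as an $S$-combination of multiplicities $e_x(Y')$ with $Y'\subseteq N_x\cap V_L$. Each $e_x(Y')$ has degree $-\dim Y'$, and is an integer polynomial in the weights of $V_L$ divided by their product. So its reduction is a scalar multiple of $\beta_L^{-\dim Y'}$. Hence $\bar e_x(Y)$ has a pole of order at most $r_L(x)$ along $\beta_L$.
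\end{proof}

\section{The range of duality}\label{s:dual}

\subsection{A lower bound for denominators}
Fix a Bott--Samelson resolution $\pi\colon\tilde X\to X$ and put $\tilde N=\pi^{-1}(N_x)$. Since $U_x\times\tilde N$ is open in $\tilde X$, the map $\tilde N\to N_x$ is a projective resolution. There are finitely many $T$-fixed points in $\tilde N$, and a suitable generic cocharacter contracts $N_x$ to $x$. So the Bia{\l}ynicki-Birula cells pave $\tilde N$, and $F=H^*_T(\tilde N)$ is $S$-free on the classes $a_v$ of their closures. Define
\[
\langle a,b\rangle=e_x\big(\pi_*(ab\cap[\tilde N])\big)\in J_x\qquad(a,b\in F).
\]
This form has degree $-d(x)$, and $\langle1,1\rangle=\epsilon_x(X)$. Poincar\'e duality on $\tilde N$ provides compactly supported classes dual to the $a_v$. By the localisation formula their images $c_v\in F$ satisfy $\langle c_v,a_{v'}\rangle=\delta_{vv'}$. Thus
\begin{equation}\label{e:dual}
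\langle c_v,F\rangle\subseteq S,\qquad 1=\sum_v\langle1,a_v\rangle\,c_v.
\end{equation}

\begin{prop}\label{p:key}
Let $\qq\subset S$ be a homogeneous prime ideal containing no root of $E_x$, so that $J_x$ has an image in the fraction field of $S/\qq$. If a nonzero homogeneous $g\in S/\qq$ multiplies this image into $S/\qq$, then $\deg g\ge\min(k_p,d(x))$.
\end{prop}
\begin{proof}
Suppose not, and lift $g$ to a homogeneous element of $S$. Choose $g_v\in S$, homogeneous of the same degree as $g\langle1,a_v\rangle$ and congruent to it modulo $\qq S_\qq$. Let $c=\sum g_vc_v$. By \eqref{e:dual} we have $g\cdot1-c\in F\cap\qq F_\qq=\qq F$. So $g\cdot 1-c=\sum q_jb_j$ with homogeneous $q_j\in\qq$ and $b_j\in F$, where $\deg b_j<k_p$.

The element $\langle c,1\rangle$ lies in $S$ and has degree $\deg g-d(x)<0$, so it vanishes. By \eqref{e:J} each $\langle b_j,1\rangle$ lies in $S\epsilon_x(X)$. Pairing with $1$ therefore gives $g\,\epsilon_x(X)\in\qq\,\epsilon_x(X)$. Since $\epsilon_x(X)\ne0$, we get $g\in\qq$, a contradiction.
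\end{proof}

Taking $\qq=(p)$ and $g=f_x$, we obtain
\begin{equation}\label{e:ineq}
\mu_p(x)\ge\min(k_p,d(x))\qquad\text{for all }x\le w.
\end{equation}

\subsection{Critical points}
We call $x\le w$ \emph{critical} if $\mu_p(x)=k_p<d(x)$.

\begin{prop}\label{p:crit}
Let $\phi\in H_T$ have degree $k=k_p$, with $\bar\phi\ne0$ and $\phi\cap[X]\in pH^T$. Let $x$ be maximal with $\bar\phi(x)\ne0$. Then $x$ is critical, $\bar\epsilon_x(X)=0$, and $\bar\phi(x)$ is a scalar multiple of $f_x$. In particular, if $\Dc^k$ has $p$-torsion then there is a critical point.
\end{prop}
\begin{proof}
By \eqref{e:loc} we have $\bar\phi(x)\bar\epsilon_x(X)=0$, so $\bar\epsilon_x(X)=0$. Thus $x\neq w$. Choose $z=s_\beta x\le w$ covering $x$, so that $\epsilon_x(X_z)=1/\beta$. If $d(x)\le k$, then \eqref{e:J} gives $1/\beta\in S\epsilon_x(X)$, which is impossible modulo $p$. Hence $d(x)>k$, and $\mu_p(x)\ge k$ by \eqref{e:ineq}.

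Now integrate $\phi$ over the closure of a $T$-stable subvariety $Y\subseteq N_x$. All fixed points of this closure are $\ge x$, so \eqref{e:loc} gives $\bar\phi(x)\bar e_x(Y)\in\bar S$. By Proposition~\ref{p:den}, $f_x$ divides $\bar\phi(x)$. Comparing degrees proves the remaining claims about $x$.

Finally, if $D\in H^T$ represents an element of order $p$ in $\Dc^k_T$, then $pD=\phi\cap[X]$ for a class $\phi$ as above.
\end{proof}

\subsection{Proof of Theorem~\ref{mt:sl} and of the formula for $k_p$}
By Lemma~\ref{l:low} and \eqref{e:ineq}, $k_p$ is at most the minimum in Theorem~\ref{mt:gen}. If $k_p<h$, then $\Dc^{k_p}\otimes\ZZ_p$ is a nonzero torsion module, and Proposition~\ref{p:crit} gives a critical point. This proves the formula.

Suppose that every nonempty $R_L$ has type $A_1$. Then $\mu_p(x)=|E_x|\ge d(x)$ for all $x$, so there are no critical points. Consequently
\begin{equation}\label{e:good}
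k_p=h,\quad\text{and $\Dc^{h}$ has no $p$-torsion if $h<\infty$.}
\end{equation}
This applies to all $p$ in simply-laced types, to odd $p$ in types $B$, $C$, $F_4$, and to $p\ge5$ in type $G_2$. By Lemma~\ref{l:low}, the map \eqref{e:cap} is bijective for all $i\le m$ exactly when $k_p>m$ for all $p$, and it is then injective for $i=m+1$. Theorem~\ref{mt:sl} and the criterion in Theorem~\ref{mt:gen} follow.\qed

\section{The $p$-Kazhdan--Lusztig polynomials}\label{s:par}

Let $\Ec$ be the indecomposable $B$-equivariant summand of $R\pi_*\ZZ_p$ with support $X$. It is the parity sheaf of $X$, placed in degree $0$ on the open cell. We use the following facts from \cite[\S2 and \S4.1]{JMW1}.
\begin{itemize}
\item The complex $\Ec[n]$ is self-dual, and the reduction of $\Ec$ modulo $p$ is the corresponding parity sheaf over $\FF_p$.
\item Each stalk $\Ec_x=H^*_T(\Ec|_x)$ is $S$-free. Its graded rank is by definition $\pP_{x,w}$.
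\item For a nonempty $B$-stable open set $\Omega$, the restriction $\Ec|_\Omega$ is indecomposable and $H^*_T(\Omega,\Ec)$ is $S$-free.
\end{itemize}
By localisation, a section over $\Omega$ is determined by its germs at fixed points. The fibres of $\pi$ are connected, so $\mathcal H^0(\Ec)$ is the constant sheaf, generated by a section $1$.

Put $M=H^*_T(X,\Ec)$. The map $M\to\Ec_x$ is onto. Indeed, it is a summand of the restriction $H_T^*(\tilde X)\to F$, and $F$ is spanned by algebraic cycles. For $\sigma\in M$ we have $\epsilon_x(\pi_*\sigma)=\langle\sigma_x,1\rangle$.

The map $\pi_*\colon M\to H^T$ is also onto. Indeed, every Schubert class comes from $\tilde X$. The trace from $R\pi_*\ZZ_p$ to the shifted dualising complex $\omega_X[-2n]$ vanishes on a complement of $\Ec$, because the module of all such morphisms is $H^0(\tilde X)=\ZZ_p$.

The next proposition completes the proof of Theorem~\ref{mt:gen}. The descending induction is in the spirit of \cite{BM,FW}.

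\begin{prop}\label{p:pKL}
We have $\pP_{x,w}\equiv1\bmod q^j$ for all $x\le w$ if and only if $j\le k_p$.
\end{prop}
\begin{proof}
If the congruences hold, then $H_T\to M$ is bijective in degrees $<j$. Hence $H_T\to H^T$ is onto in these degrees.

Conversely, we show by descending induction on $x$ that $\Ec_x=S\cdot1$ in degrees $<k_p$. Let $x<w$ and let $\sigma\in M$ have degree $<k_p$. After subtracting an element of $H_T\cdot1$ we may assume that $\pi_*\sigma=0$. For $y>x$, induction gives $\sigma_y=g\cdot1$ with $g\,\epsilon_y(X)=0$, so $\sigma_y=0$.

Let $\Omega$ be the union of the cells indexed by $y\ge x$, and let $\iota$ be the inclusion of its closed cell. Then $\sigma_x$ lies in the image of the map induced by $\iota^!\Ec\to\iota^*\Ec$. This is a morphism between sums of shifted constant sheaves. Its matrix has entries in the maximal homogeneous ideal $\mathfrak m$ of $S$, since an invertible entry would split off a summand of $\Ec|_\Omega$. Thus $\Ec_x=S\cdot1+\mathfrak m\Ec_x$ in degrees $<k_p$, and Nakayama's lemma applies.
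\end{proof}

We say that $X$ is \emph{$p$-smooth at $x$} if $\pP_{y,w}=1$ for all $y\in[x,w]$. Then $X$ is an $\FF_p$-homology manifold near $x$, by self-duality. Also $1\in J_x=\langle\Ec_x,1\rangle=S\epsilon_x(X)$, so that $\bar\epsilon_x(X)\ne0$.

\begin{lemma}\label{l:small}
If $\pP_{y,w}\equiv1\bmod q^j$ for all $y\in[x,w]$ and $d(x)<2j$, then $X$ is $p$-smooth at $x$. In particular, $X$ is $p$-smooth at every $x$ with $d(x)<2k_p$.
\end{lemma}
\begin{proof}
Otherwise take $y\ge x$ maximal with $\pP_{y,w}\ne1$. By the decomposition theorem, near $y$ the complex $\Ec\otimes\QQ_p$ is the sum of the intersection complex and of shifted constant sheaves on the cell of $y$. So $\pP_{y,w}=P_{y,w}+\Theta$, where $\Theta$ has nonnegative coefficients. By self-duality $\Theta$ is symmetric about degree $d(y)/2$. Since $\deg P_{y,w}<d(y)/2$, the polynomial $\pP_{y,w}-1$ has a term of degree at most $d(y)/2<j$. This is a contradiction.
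\end{proof}

The following lemma will be needed only in type $F_4$.

\begin{lemma}\label{l:face}
Let $\lambda$ be a cocharacter which is nonnegative on $E_x$ and vanishes on fewer than $2k_p$ of its elements. Then the fixed locus $N'=N_x^\lambda$ is an $\FF_p$-homology manifold.
\end{lemma}
\begin{proof}
The domain $\CC[N_x]$ is integral over $\CC[t_\beta\mid\beta\in E_x]$. So $\lambda$ grades it nonnegatively, with $\CC[N']$ in degree zero. Hence $N'$ is irreducible of dimension $<2k_p$, and the flow of $\lambda$, in one direction, retracts $N_x$ onto $N'$. The closure $X'$ of $U_x^\lambda N'$ is an irreducible component of $X^\lambda$. It is therefore a Schubert variety for the centraliser of $\lambda$.

By \cite[\S2.2--2.3]{JMW2}, the hyperbolic localisation of $R\pi_*\FF_p$ has even stalks and costalks at all $T$-fixed points. So the hyperbolic localisation $\mathcal F$ of $\Ec\otimes\FF_p$ is a sum of shifted parity sheaves of Schubert varieties in $X^\lambda$. We may compute $\mathcal F$ by $!$-restriction to the attracting set of the above flow, followed by $*$-restriction to $X^\lambda$. This attracting set contains the whole factor $N_x$, and $\Ec$ is constant along $U_x$. Hence on $U_x^\lambda\times N'$ the complex $\mathcal F$ is, up to shift, the restriction of $\Ec\otimes\FF_p$.

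Since $\mathcal H^0(\Ec)$ is nonzero at general points of $X'$, this restriction has the parity sheaf of $X'$, placed in degree $0$, as a summand. By Proposition~\ref{p:pKL}, the $p$-Kazhdan--Lusztig polynomials of $X'$ are $\equiv1\bmod q^{k_p}$ along $N'$. Now apply Lemma~\ref{l:small} to $X'$.
\end{proof}

\section{Torsion in the non-simply-laced types}\label{s:tors}

Throughout this section $k=k_p$ is finite, and $K_x$ denotes the real cone spanned by $E_x$. Every root in $K_x$ belongs to $R_x$.

\subsection{Three lemmas}

\begin{lemma}\label{l:long}
Let $G$ have type $B$, $C$ or $F_4$, let $p=2$, and let $x$ be critical. Then all roots in $E_x$ are long, and none of them is a sum of two short roots in $K_x$.
\end{lemma}
\begin{proof}
Suppose that $\beta\in E_x$ is short. Put $y=s_\beta x$ and $\qq=(2,\beta)$. The only roots in $\qq$ are $\pm\beta$, and they do not lie in $E_y$.

Consider the class in $H_T^*(G/B)$ of the $T$-curve joining $x$ and $y$. It restricts at both points to the same product of roots different from $\pm\beta$, and to zero elsewhere. So \eqref{e:loc} gives $e_x(D)+e_y(D)\in S_\qq$ for all $D\in H^T$. Multiplying by $\beta\delta_x$, we find
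\[
\theta\,\epsilon_y(D)\equiv-\beta\,\epsilon_x(D)\mod\qq S_\qq,\qquad\text{where }\theta=\beta\delta_x/\delta_y\in S_\qq^\times.
\]
Write $f_x=\bar\beta f'$. By Proposition~\ref{p:den}, $f'$ is nonzero modulo $\qq$, and $g=f'\theta$ multiplies the image of $J_y$ into $S/\qq$. As $1\in J_y$, we see that $g$ is a nonzero element of $S/\qq$. Its degree is $k-\ell(y)+\ell(x)<\min(k,d(y))$. This contradicts Proposition~\ref{p:key}.

Next suppose that $\beta=\gamma+\gamma'\in E_x$ with $\gamma,\gamma'\in R_x$ short. These roots lie in a subsystem of type $B_2$. Consider the coset of its Weyl group through $x$, with its dihedral Bruhat order. There $x$ has at least three upward edges, so it has length $0$ or $1$. In either case $x$ has a cover with a short label, and $s_\beta x$ is three steps above $x$, hence above that cover. So $E_x$ contains a short root, which we have excluded.
\end{proof}

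\begin{lemma}\label{l:psq}
Let $\phi$ and $x$ be as in Proposition~\ref{p:crit}. Assume that
\begin{enumerate}
\item[(i)] $X$ is $p$-smooth at every $y$ with $x<y\le w$, and
\item[(ii)] for some $L$, two components of $N_x\cap V_L$ of dimension $r_L(x)$ have weight sets $I\sqcup\{\beta\}$ and $I\sqcup\{\beta'\}$ with $\beta\ne\beta'$.
\end{enumerate}
Then $\phi\cap[X]\notin p^2H^T$.
\end{lemma}
\begin{proof}
Suppose that $\phi\cap[X]\in p^2H^T$. For $y>x$ we have $\bar\epsilon_y(X)\neq0$ by (i), so $\phi(y)\in p^2S$. Integrating $\phi$ over the closures of the two components gives
\[
\phi(x)\equiv\beta g\prod_{\gamma\in I}\gamma\equiv\beta'g'\prod_{\gamma\in I}\gamma\mod p^2
\]
for some $g,g'\in S$. Roots are not zero divisors modulo $p^2$, so $\beta g\equiv\beta'g'$. By Section~\ref{s:val} we may write $\beta'=a\beta+pu$, where $\beta,u$ are part of a basis of $Q$. Reducing modulo $\beta$ shows that $g'\in(p,\beta)$. Then $\beta_L^{\,r_L(x)+1}$ divides $\bar\phi(x)$, contradicting Proposition~\ref{p:crit}.
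\end{proof}

\begin{lemma}\label{l:two}
If $X$ is factorial of type $B$, $C$ or $F_4$, then the torsion of $\Dc^2$ is killed by $2$.
\end{lemma}
\begin{proof}
We work with ordinary cohomology. Let $w_i=ws_{\eta_i}$ be the elements covered by $w$, with $\eta_i>0$. By factoriality and the Chevalley formula, $H^2(X,\ZZ)$ has a basis of weights $\lambda_i$ with $\langle\lambda_i,\check\eta_j\rangle=\delta_{ij}$ and $\lambda_i\cap[X]=[X_{w_i}]$. Rational cohomology is generated by $H^2$. So a torsion element of $\Dc^2$ is represented by an integral class $D=\xi\cap[X]$, where $\xi=\sum_{i\le j}\xi_{ij}\lambda_i\lambda_j$ has rational coefficients.

An element $y\le w$ with $d(y)=2$ lies below exactly two of the $w_i$, say $y=w_is_\zeta=w_js_{\zeta'}$ with $i<j$. The positive roots $\zeta,\zeta'$ lie in the plane of $\eta_i,\eta_j$. The slice $N_y$ is a factorial toric surface, so it is smooth and the two divisors meet transversally along $X_y$. By the Chevalley formula this means that $\check\zeta=\check\eta_j+a_y\check\eta_i$ and $\check\zeta'=\check\eta_i+a'_y\check\eta_j$ with $a_y,a'_y\in\ZZ$. The coefficient of $[X_y]$ in $D$ is then
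\begin{equation}\label{e:coef}
\xi_{ij}+a_y\xi_{ii}+a_y'\xi_{jj}\in\ZZ.
\end{equation}

Let $\kappa$ be the invariant quadratic form with value $1$ on short coroots. Its class vanishes, so its coefficients make the left side of \eqref{e:coef} zero. Here $\kappa_{ii}=\kappa(\check\eta_i)\in\{1,2\}$. Put $u_i=\xi_{ii}/\kappa_{ii}$. Join $i$ and $j$ by an edge if two different elements $y,z$ as above lie below $w_i$ and $w_j$. Subtracting the two relations gives
\[
(a_y-a_z)\,\kappa_{ii}\,(u_i-u_j)\in\ZZ.
\]
Root strings have at most three elements, and three only in the direction of a short root. Applied to the coroots, this gives $|a_y-a_z|\kappa_{ii}\in\{1,2\}$. Hence $2(u_i-u_j)\in\ZZ$.

Choose a vertex in each connected component of this graph, and let $u'_i$ be the value of $u$ at the vertex chosen for $i$. Define $\xi'$ by $\xi'_{ii}=\kappa_{ii}u'_i$ and $\xi'_{ij}=-a_y\xi'_{ii}-a'_y\xi'_{jj}$. This is independent of $y$ by the relations for $\kappa$. If there is no such $y$, put $\xi'_{ij}=\xi_{ij}$. Then $\xi'\cap[X]=0$. The form $2(\xi-\xi')$ has integral diagonal coefficients, and so it is integral by \eqref{e:coef}. Thus $2D$ vanishes in $\Dc^2$.
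\end{proof}

\subsection{Proof of Theorem~\ref{mt:tors}}
The rank is given by Lemma~\ref{l:low}. By \eqref{e:good} we need only consider $p=2$ in the non-simply-laced types and $p=3$ in type $G_2$. We must show that $\Dc^k_T$ has no element of order $p^2$, and no torsion at all in type $C$ if $k\ge2$. Note that in types $B$, $C$, $F_4$ the inequality $k_2\ge2$ makes $X$ factorial, by \eqref{e:good}.

Suppose that $D$ has order $p^e>1$ in $\Dc^k_T$, and write $p^eD=\phi\cap[X]$. Then $\bar\phi\neq0$. Let $x$ be as in Proposition~\ref{p:crit}. To prove that $e=1$, it suffices to verify (i) and (ii) of Lemma~\ref{l:psq}.

Put $m_L=|E_x\cap R_L|$ and $r_L=r_L(x)$. Since $\bar\epsilon_x(X)=0$, Lemma~\ref{l:small} gives
\[
2\sum_Lr_L=2k\le d(x)\le\sum_Lm_L.
\]
Applying Lemma~\ref{l:small} once more, to the points $y>x$, we obtain the following.
\begin{center}
$(\star)$\quad If $m_L\le2r_L$ for all $L$, then $m_L=2r_L$ for all $L$, $d(x)=2k$, and (i) holds.
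\end{center}
Note also that (ii) holds whenever some $L$ has $r_L=1$ and $m_L\ge2$.

\smallskip
\noindent\emph{Types $B$ and $G_2$.}
Here $m_L\le2$, except possibly when $R_L$ has type $A_2$. In that case $m_L=3$ forces the whole flag variety of $G_L$ to lie in $X$, and $r_L=3$. So $(\star)$ applies, and $(m_L,r_L)=(2,1)$ whenever $m_L\ne0$. Both conditions hold.

\smallskip
In the remaining types we use coordinates in which $Q$ consists of the integer vectors with even sum and the short roots are $\pm e_i\pm e_j$. The long roots are $\pm2e_i$, together with $(\pm1,\pm1,\pm1,\pm1)$ in type $F_4$. By symmetry, any one set $E_x\cap R_L$ of long roots may be written as $\{2e_1,\dots,2e_{m_L}\}$.

\smallskip
\noindent\emph{Type $C$, and type $F_4$ with $k=1$.}
By Lemma~\ref{l:long} and the equality $\mu_2(x)=k$, we have $E_x=\{2e_1,\dots,2e_m\}$. These weights are independent, so $N_x$ is an affine toric variety of dimension $m$. If $k\ge2$ it is factorial, hence smooth, which contradicts $\bar\epsilon_x(X)=0$. This proves the last sentence of the theorem.

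Let $k=1$, so that $r_L=1$ and $m\ge2$. The two-dimensional orbit closure in $N_x$ belonging to $2e_i,2e_j$ lies in the coordinate space with weights $2e_i,2e_j,e_i+e_j$. It is not contained in $V_L$, so $t_{e_i+e_j}$ is nonzero on it. Hence the weight monoid of $\CC[N_x]$ is all of $Q\cap K_x$, and $N_x\cong\CC^m/\{\pm1\}$. This singularity is isolated, so (i) and (ii) hold.

\smallskip
\noindent\emph{Type $F_4$ with $k=2$.}
Here $e=1$ by Lemma~\ref{l:two}.

\smallskip
\noindent\emph{Type $F_4$ with $k\ge3$.}
A hyperplane contains at most five roots of $E_x$. Indeed, six would form a positive system of type $A_3$, which can be written as $\{\gamma_i\pm\gamma_j\mid1\le i<j\le3\}$ with orthogonal short roots $\gamma_i$. Then $\gamma_1,\gamma_2\in K_x$ and $\gamma_1+\gamma_2\in E_x$, against Lemma~\ref{l:long}. Since $|E_x|\ge2k\ge6$, the pointed cone $K_x$ is four-dimensional. The long roots in the span of a facet form a system of type $A_3$ or $A_1^3$. So each facet has an inward normal $\nu=(\nu_1,\dots,\nu_4)$ which is a root.

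Call two roots of $E_x\cap R_L$ a \emph{square} if their coordinate plane lies in $N_x$. We claim that two such roots on a common facet form a square. By Lemma~\ref{l:face}, the variety $N'$ belonging to the facet is an $\FF_2$-homology manifold. Now $N'\cap V_L$ is the fixed locus in $N'$ of the $2$-group
\[
\{t\in T\mid t^2=1,\ \beta(t)=1\text{ for }\beta\in R_L\}.
\]
By Smith theory \cite{Bor} it is again an $\FF_2$-homology manifold. Being a union of coordinate subspaces, it is a single subspace. This proves the claim.

Write $E_x\cap R_L=\{2e_1,\dots,2e_{m_L}\}$. Every facet normal has $\nu_i\ge0$ for $i\le m_L$. By the claim, it has $\nu_i+\nu_j>0$ whenever $2e_i,2e_j\in E_x$ do not form a square.

Suppose that $m_L\ge3$ and $r_L=1$. Then at least two of $\nu_1,\nu_2,\nu_3$ are positive. So $\nu$ is $e_i+e_j$ with $i<j\le3$, or $(1,1,1,\pm1)$. In each case $\nu_1\ge|\nu_4|$. Thus the short roots $e_1\pm e_4$ lie in $K_x$. Their sum lies in $E_x$, against Lemma~\ref{l:long}. As $m_L\le4$, it follows that $(\star)$ applies. So (i) holds, and each nonzero pair $(m_L,r_L)$ is $(2,1)$ or $(4,2)$.

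It remains to check (ii) for $(4,2)$, that is, to find two squares with a common root. If there are none, we may number the roots so that the only possible squares are $\{2e_1,2e_2\}$ and $\{2e_3,2e_4\}$. Then every facet normal has nonnegative coordinates, with $\nu_1,\nu_2>0$ or $\nu_3,\nu_4>0$. The only such roots are $e_1+e_2$, $e_3+e_4$ and $(1,1,1,1)$. But $K_x$ has at least four facets. This contradiction finishes the proof.\qed

\section{Examples}\label{s:ex}

Let $P_j$ be the maximal parabolic subgroup of a long simple root $\alpha_j$, in Bourbaki's numbering. The lines through the base point of $G/P_j$ form a flag variety $Y$ of the Levi subgroup \cite{LM}. Their union is a Schubert variety $X$, the projective cone over $Y$. For $0<i<n$, the Thom isomorphism identifies \eqref{e:cap} with multiplication by the hyperplane class $\eta$ of $Y$. Thus
\[
\Dc^i(X)=H^{2i}(Y,\ZZ)/\eta\, H^{2i-2}(Y,\ZZ).
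\]
We write $\mathbf Q^d$ for the smooth quadric of dimension $d$.

\begin{example}\label{ex:sharp}
In $D_4/P_2$ we have $Y=(\PP^1)^3$, and $\Dc^1=\ZZ^2$, $\Dc^2=\ZZ/2$. So the torsion-freeness in Theorem~\ref{mt:sl} does not extend by one more degree.

In $D_6/P_3$ we have $Y=\PP^2\times\mathbf Q^4$ and $n=7$. The even Betti numbers of $X$ are $1,1,2,4,4,4,2,1$, so $b_6=b_8$. However $\Dc^3=\ZZ/2$, since the cube of the hyperplane class of $\mathbf Q^4$ is twice the class of a line. So the hypothesis on the lower Betti numbers is needed.
\end{example}

\begin{example}
The table lists the first nonzero group $\Dc^k$ for some further cones.
\[
\begin{array}{c|c|c|c}
G/P&Y&k&\Dc^k\\\hline
D_{m+2}/P_1&\mathbf Q^{2m}&m&\ZZ\\
B_{m+1}/P_1&\mathbf Q^{2m-1}&m&\ZZ/2\\
C_{m+1}/P_{m+1}&\PP^m\text{ embedded by }\mathcal O(2)&1&\ZZ/2\\
F_4/P_1&LG(3,6)&2&\ZZ/2\\
G_2/P_2&\PP^1\text{ embedded by }\mathcal O(3)&1&\ZZ/3
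\end{array}
\]
The Schubert divisor of $G_2/P_1=\mathbf Q^5$ is the cone over $\mathbf Q^3$, so $\ZZ/2$ also occurs in type $G_2$. Hence the annihilators in Theorem~\ref{mt:tors} are optimal in every type.

The varieties in the second row have symmetric Betti numbers, and they are factorial for $m\ge2$. So condition (2) of Theorem~\ref{mt:gen} does not follow from (1) together with factoriality. At the vertex, the $2m$ roots labelling the $T$-curves fall into $m$ congruent pairs, each with $r_L=1$. This gives $\mu_2=m<2m$, in agreement with $k_2=m$.
\end{example}

\end{document}
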